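\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remcon}[subsection]{Remark/Conjecture}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\bx}{{\mathfrak b}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FV}{FV}

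\begin{document}

\title{Top-dimensional Dehn functions of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the top-dimensional isoperimetric exponent of every virtually
solvable group of type $\FP_\infty$. In Hirsch length $n\geq 2$, the
filling function for $(n-1)$-cycles is $x\log x$, or $\exp(x^{1/(n-1)})$,
or within a power of a logarithm of $x^{D/(D-1)}$, where the real number
$D\geq 2$ is given by a weighted Bass--Guivarc'h formula. For
nilpotent-by-cyclic groups we determine the logarithmic factor as well.
\end{abstract}

\maketitle

\section{Introduction}

The classical isoperimetric problem asks how much volume can be enclosed
by a hypersurface of given area. For groups it is one of a family of
filling problems, one in each dimension \cite{gromov}. The
\emph{homological Dehn function} $\FV^k(x)$ of a group $G$ is the least
$V$ such that every $(k-1)$-cycle of mass at most $x$, in the universal
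cover of a $K(G,1)$ of finite type, bounds a $k$-chain of mass at most
$V$. Its growth type is a quasi-isometry invariant. The classical problem
is the case where $k$ is the virtual cohomological dimension $n$ of $G$,
and we call $\FV^n$ the \emph{top-dimensional Dehn function}. When
$n\geq4$ it is equivalent to the function $\delta^{(n-1)}$ defined by
filling spheres with balls \cite{abdy}.

For polycyclic groups this function has been known for thirty years. These
are Poincar\'e duality groups, so the problem is one about F{\o}lner sets.
If $G$ is virtually nilpotent then $\FV^n(x)\simeq x^{D/(D-1)}$ by work of
Varopoulos \cite{vsc}, where $D$ is the degree of growth, computed by Bass
and Guivarc'h \cite{bass,guivarch}. Otherwise $\FV^n(x)\simeq x\log x$, by
Coulhon and Saloff-Coste \cite{csc} and Pittet \cite{pittet}.

Much less is known about the other solvable groups of type $\FP_\infty$.
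Their model spaces branch, and the answer is no longer governed by growth.
The Baumslag--Solitar groups $BS(1,p)$, $p\geq2$, have exponential Dehn
function \cite{gersten}. Brady and Forester \cite{bf} treated ascending
HNN extensions of $\Z^2$ with eigenvalues $\lambda>1>\mu$ and
$\lambda\mu>1$, proving that
$\delta^{(2)}(x)\simeq x^{2+\log_\lambda\mu}$. They also treated the
products of these groups with $\Z^i$. There are general estimates for HNN
extensions and products \cite{wp,bbfs,young}, but to our knowledge the
top-dimensional exponent has not been determined even for ascending HNN
extensions of $\Z^3$.

The purpose of this paper is to solve the top-dimensional isoperimetric
problem, up to logarithmic factors, for all virtually solvable groups of
type $\FP_\infty$. This class contains every elementary amenable group of
type $\FP_\infty$ \cite{kropholler,kmn}.

The answer is expressed by a single number $D(G)\in[1,\infty]$. After
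passing to a suitable subgroup of finite index (see
Section~\ref{groupsec}) we have $G=NH$, where $N$ is a normal nilpotent
subgroup of finite rank, $G/N$ is free abelian, and $H$ is finitely
generated and nilpotent. The Lie algebra $\n$ of the real Malcev
completion of $N$ splits as $\bigoplus_\alpha\n_\alpha$, where the
eigenvalues of $c\in H$ on $\n_\alpha$ have modulus $\exp\alpha(c)$. Let
$d(c)>0$ be the determinant of $c$ on $\n$. Call $c$ \emph{integral} if
all its eigenvalues on $\n$ are algebraic integers.

If some integral $c\notin N$ has $d(c)=1$, put $D(G)=\infty$. Otherwise,
give the vectors of $\n_\alpha$ the \emph{weight}
\[ w(\alpha) \ = \ \min\{\, w\geq 1 \mid \alpha(c)\leq w\log d(c)
\text{ for all integral } c \,\}, \]
and give an iterated bracket of such vectors the sum of the weights of its
entries. Then $D(G)$ is the largest total weight of a basis of $\n$
consisting of such brackets (length one being allowed). When $G$ is
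nilpotent this is the Bass--Guivarc'h formula.

\begin{theorem}\label{main1}
Let $G$ be a virtually solvable group of type $\FP_\infty$ and Hirsch
length $n\geq2$, and let $D=D(G)$.
\begin{itemize}
\item[(a)] If $D=1$ then $\FV^n(x)\simeq\exp(x^{1/(n-1)})$.
\item[(b)] If $1<D<\infty$ then, for some constant $q$,
\[ x^{D/(D-1)}/(\log x)^{q} \ \preceq \ \FV^n(x) \ \preceq \ x^{D/(D-1)}.\]
\item[(c)] If $D=\infty$ then $\FV^n(x)\simeq x\log x$.
\end{itemize}
\end{theorem}

In particular $D(G)$ is independent of the choices made, and is a
quasi-isometry invariant. A logarithmic factor can really occur in (b),
and when $G/N$ is cyclic we can say what it is.

\begin{theorem}\label{main2}
If $G/N$ is cyclic and $1<D<\infty$, then
\[ \FV^n(x) \ \simeq \ \bigl(x^D/(\log x)^E\bigr)^{1/(D-1)} \]
for an integer $E\geq0$ defined in Section~\ref{cyclicsec}. Suppose in
particular that $G$ is the ascending HNN extension of $\Z^h$, $h\geq 2$,
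by a matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_h$ and
$d=|\det A|\geq2$. Then
\[ D \ = \ \sum_{i=1}^h\max\{1,\log_d|\lambda_i|\}, \]
and $E$ is $1$ if $d$ or $-d$ is an eigenvalue of $A$, and $0$ otherwise.
\end{theorem}

For the groups of \cite{bf} this gives $D=1+\log_d\lambda$, so that
$D/(D-1)=2+\log_\lambda\mu$ as expected. In general $D$ never lies
strictly between $1$ and $2$, and this produces a gap.

\begin{corollary}\label{gap}
The top-dimensional Dehn function of a virtually solvable group of type
$\FP_\infty$ and Hirsch length $n\geq2$ either lies between $x\log x$ and
$x^2$, or is equivalent to $\exp(x^{1/(n-1)})$. For each $n\geq3$ the
exponents $D/(D-1)$ which occur are dense in $[1,2]$.
\end{corollary}

\subsection*{Methods}
We do not construct a model space. The top-dimensional Dehn function can
be read off from any finite presentation of the dualizing module. For
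Poincar\'e duality groups this is how Kielak and Kropholler \cite{kk}
relate it to amenability. For our groups the module is cyclic, with two
kinds of relations. The generator is fixed by a lattice $L\leq N$, and it
equals a sum of $d(c)$ of its own translates when $c$ is integral. A
top-dimensional chain thus becomes an element of $\Z G$, and its boundary
area measures the failure of these relations.

For the upper bound we show that if a chain has volume $V$ and boundary
area $a$, then one of its horizontal slices is almost invariant under the
conjugates of small elements by certain integral $c$, with $d(c)$ as large
as a small multiple of $V/a$. Each direction in $\n$ is controlled by its
own $c$. The technique of measuring different directions at different
heights is due to Brady and Forester \cite{bf}, who combine it with a
projection inequality in the plane. We combine it with the averaging
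argument of Coulhon and Saloff-Coste \cite{csc}, which allows $N$ to be
non-abelian. Similar weighted counts of commutators appear in the work of
Saloff-Coste and Zheng on random walks \cite{sz}.

For the lower bound we need chains with no boundary at the bottom. In
\cite{bf} these are made by joining two boxes along a fold. When $G/N$ has
higher rank, one must fold along all faces of a polyhedral cone at once,
and the individual folds need not commute. The Ore condition in a
nilpotent group ring provides a simultaneous fold.

\begin{remcon}
When $G/N$ has rank at least two we do not determine the logarithmic
factor in Theorem~\ref{main1}(b). We conjecture that $\FV^n(x)$ is always
equivalent to $x^{D/(D-1)}/(\log x)^q$ for some real $q\geq0$. Note also
that our results concern cycles. For $n=3$ we make no claim that the
extremal cycles are spheres.
\end{remcon}

\section{Preliminaries}

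Here we fix our conventions for Dehn functions and prove two lemmas about
Lie groups. Throughout, $a\lesssim b$ means that $a\leq Cb$ for a constant
$C$ depending only on the group and on choices fixed once and for all, and
$a\asymp b$ means $a\lesssim b\lesssim a$.

\subsection*{Dehn functions}
Let $G$ be of type $\FP_\infty$ and let $F_*\to\Z$ be a resolution by
finitely generated free $\Z G$-modules. Choose bases and let $\|\cdot\|$
be the resulting $\ell^1$ norms. For $k\geq2$ put
\[ \FV^k(x) \ = \ \sup_{z\in\partial F_k,\ \|z\|\leq x} \
\min\{\,\|y\| \mid y\in F_k,\ \partial y=z\,\}. \]
We write $f\preceq g$ if $f(x)\leq Cg(Cx+C)+Cx+C$ for some $C$, and
$f\simeq g$ if $f\preceq g\preceq f$. Up to $\simeq$ the function $\FV^k$
does not depend on the resolution \cite{hmp}. Hence it agrees with the
function described in the introduction, and is unchanged on passing to a
subgroup of finite index.

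\subsection*{Averaging}
The following is a form of the argument of \cite{csc}.

\begin{lemma}\label{averaging}
Let $\Gamma$ be a unimodular Lie group or a countable group. Let $\Omega$
be a countable disjoint union of copies of $\Gamma$, with Haar measure and
the left action of $\Gamma$. Suppose that $0\neq f\in L^1(\Omega)$
vanishes outside $\Sigma\subset\Omega$. Then
\[ \vol\{\,y\in\Gamma \mid \|yf-f\|\leq\tfrac12\|f\|\,\} \ \leq \
2\vol(\Sigma). \]
\end{lemma}

\begin{proof}
Outside $y\Sigma$ we have $|yf-f|=|f|$. So every $y$ in the given set
satisfies $\int_{y\Sigma}|f|\geq\frac12\|f\|$. For each $\omega\in\Omega$,
the set of $y$ with $\omega\in y\Sigma$ has measure at most
$\vol(\Sigma)$. Hence
$\int_\Gamma\int_{y\Sigma}|f|\leq\vol(\Sigma)\|f\|$.
\end{proof}

\subsection*{Boxes in nilpotent groups}
Let $\n$ be a real nilpotent Lie algebra with a basis $\cE$ of $h$
elements, and let $N_\R$ be the simply connected group. The exponential
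map carries Lebesgue measure to Haar measure. A \emph{bracket} $I$ is a
formal iterated commutator, of any shape and of length between $1$ and
$h$, in the letters $\cE$. If $X=(X_e)_{e\in\cE}$ is another basis of
$\n$, then $X_I$ denotes the value of $I$ with $X_e$ substituted for $e$.
The \emph{box} $\bx(X)$ is the convex hull of the vectors $\pm X_I$. It is
the unit ball of a norm $|\cdot|_X$ on $\n$. For $y\in N_\R$ write
$|y|_X=|\log y|_X$. Lastly, let
\[ J(X) \ = \ \max_{I_1,\dots,I_h}|\det(X_{I_1},\dots,X_{I_h})|. \]

\begin{lemma}\label{box}
The following hold with constants independent of $X$.
\begin{itemize}
\item[(a)] $\vol(\bx(X))\asymp J(X)$.
\item[(b)] If $|y|_X,|y'|_X\leq3$ then
$\bigl|\,|yy'|_X-|y|_X\bigr|\lesssim|y'|_X$.
\item[(c)] There is an integer $K$ such that every element of $\exp\bx(X)$
is a product of $K$ elements $\exp(\theta X_e)$ with $e\in\cE$ and
$|\theta|\leq1$.
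\end{itemize}
\end{lemma}

\begin{proof}
Choose $X_{I_1},\dots,X_{I_h}$ realizing $J(X)$. The box contains the
convex hull of the $\pm X_{I_i}$, and by Cramer's rule it lies in
$\sum_i[-1,1]X_{I_i}$. This gives (a).

Commutators of length greater than $h$ vanish, so
$|[\xi,\xi']|_X\leq|\xi|_X|\xi'|_X$. Every term of the
Baker--Campbell--Hausdorff formula for $\log(yy')-\log y$ involves
$\log y'$, and (b) follows.

Part (c) is a case of the ball--box theorem \cite{nsw}, with a short
proof. In the free nilpotent Lie group of class $h$ on $\cE$, the elements
$\exp(\theta e)$ with $|\theta|\leq1$ form a compact symmetric generating
set. By Baire's theorem, some power of this set contains the exponential
of the convex hull of all brackets and their negatives. Now apply the
homomorphism defined by $e\mapsto X_e$.
\end{proof}

\section{The groups and their dualizing modules}\label{groupsec}

\subsection*{Structure of the groups}
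We use three results from the literature.
\begin{itemize}
\item[(S1)] A virtually solvable group of type $\FP_\infty$ is
constructible. It has a subgroup of finite index which is torsion-free,
minimax and nilpotent-by-abelian, which has a finite classifying space,
and whose cohomological dimension equals its Hirsch length
\cite{bb,kropholler,kmn}.
\item[(S2)] If $G$ is a finitely generated torsion-free solvable minimax
group and $N$ is a nilpotent normal subgroup with $G/N$ abelian, then
there is a nilpotent subgroup $H$ such that $NH$ has finite index in $G$
\cite{lr}.
\item[(S3)] Suppose in addition that $G$ is constructible. Consider the
non-zero homomorphisms $\chi\colon G/N\to\R$ for which $N/[N,N]$ is not
finitely generated over the monoid ring of $\{\chi\geq0\}$. They all lie
in one open half-space \cite{bs}.
\end{itemize}

Take $G$ to be a subgroup as in (S1), and $N$ a nilpotent normal subgroup
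with abelian quotient. Let $\n_\Q$ and $\n$ be the Lie algebras of the
Malcev completions $N_\Q$ and $N_\R$, and let $h=\dim\n$. The action $\Ad$
of $G$ on $\n_\Q$ is triangular over a number field $\K$, with diagonal
characters $\lambda_1,\dots,\lambda_h\colon G/N\to\K^\times$.

Pass to a subgroup of finite index containing $N$, so that each
$\lambda_i$ has torsion-free image and $d=\prod_i\lambda_i$ is positive.
The common kernel of the $\lambda_i$ is nilpotent, and we replace $N$ by
it. This adds only trivial characters, and makes $G/N$ free abelian.
Finally replace $G$ by $NH$ as in (S2), with $H$ finitely generated.

From now on $G$ has this form. We write $\pi\colon G\to G/N=\Z^r$ for the
projection and call $\pi(g)$ the \emph{height} of $g$. Thus $n=h+r$, and
$h\geq1$.

\subsection*{The cone of integral elements}
Let $\cX$ be the finite set of non-zero homomorphisms
$v\circ\lambda_i\colon\Z^r\to\Z$, where $v$ is the valuation at a prime of
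$\K$. The heights of the integral elements form the monoid
\[ P \ = \ \{\,t\in\Z^r \mid \chi(t)\geq0\text{ for all }\chi\in\cX\,\}.\]
By Gordan's lemma it is generated by finitely many non-zero elements
$t_j$. Choose $c_j\in H$ of height $t_j$, and put $d_j=d(t_j)$. Computing
the norm of $d(t)$ from its prime factorization in $\K$ gives
\begin{equation}\label{logd}
\log d \ = \ \sum_{\chi\in\cX}\kappa_\chi\,\chi \qquad\text{with all }
\kappa_\chi>0 .
\end{equation}
So for $t\in P$, the positive integer $d(t)$ equals $1$ exactly when
$t\in P\cap-P$. Therefore $D=\infty$ if and only if $P\cap-P\neq0$, and
this happens if and only if some $d_j$ equals $1$.

\begin{lemma}\label{tau}
There is $\tau\in\Z^r$ with $\chi(\tau)>0$ for all $\chi\in\cX$. Hence
every $t\in\Z^r$ satisfies $t+k\tau\in P$ for large $k$, and $P$ generates
$\Z^r$.
\end{lemma}

\begin{proof}
Every $\lambda_i$ is a product of characters occurring in $\n/[\n,\n]$, so
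it is enough to consider such a character $\lambda$. There is a non-zero
homomorphism $N/[N,N]\to\K$ which is equivariant when $\Z^r$ acts on $\K$
through $\lambda$. If $\chi=v\circ\lambda\neq0$, then $v$ is unbounded
below on its image. So $N/[N,N]$ is not finitely generated over the monoid
ring of $\{\chi\geq0\}$. By (S3) these finitely many $\chi$ are all
positive at some point of $\R^r$, and hence at some point of $\Z^r$.
\end{proof}

\begin{lemma}\label{lattice}
There is a subgroup $L\leq N$ which is a lattice in $N_\R$, contains
$N\cap H$, and has the following properties. Put $L_t=cLc^{-1}$, where
$c\in H$ has height $t$. Then $L_{t+p}\leq L_t$ for $p\in P$, and $N$ is
the increasing union of the groups $L_{-k\tau}$.
\end{lemma}

\begin{proof}
The maps $\Ad c_j$ are simultaneously triangular with integral diagonal
entries. Conjugating by a diagonal matrix makes all their entries
integral. So the ring they generate is finitely generated as an abelian
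group. Choose a finite subset of $N$ which contains generators of
$N\cap H$, whose logarithms span $\n$, and which generates $G$ together
with $H$. Let $L$ be generated by its conjugates under all positive words
in the $c_j$, including the empty word. The logarithms of these conjugates
lie in a finitely generated subgroup of $\n_\Q$. Hence $L$ is finitely
generated, and is a lattice in $N_\R$.

Since $N\cap H\leq L$, the group $L_t$ is well defined, and
$L_{t+p}\leq L_t$ by construction. By Lemma~\ref{tau} the union $N'$ of
the $L_{-k\tau}$ contains every $L_t$, so it is normalized by $H$. Thus
$G=N'H$ and $N=N'(N\cap H)=N'$.
\end{proof}

Note that $N\cap H\leq L_t$ for all $t$. Fix a finite generating set $S$
of $L$, and a bounded Borel set $F$ with $N_\R=\bigsqcup_{x\in L}Fx$.
Normalize Haar measure so that $\vol(F)=1$. Then $L_t$ has covolume
$d(t)$.

\subsection*{Weights}
As $H$ is nilpotent and acts triangularly, $\n_\Q\otimes\K$ is the direct
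sum of the generalized eigenspaces of $H$. On each of them $H$ acts by a
character times a unipotent representation. Grouping the summands
according to $\alpha=\log|\lambda_i|$ gives the splitting
$\n=\bigoplus\n_\alpha$. Fix a basis $\cE$ of $\n$ adapted to it, and a
Euclidean norm $\|\cdot\|$ on $\n$.

Suppose that $D<\infty$, so that every $d_j\geq2$. Then $w(\alpha)$ is the
largest of $1$ and the numbers $\alpha(t_j)/\log d_j$. By multilinearity,
$D$ may be computed using brackets in the letters $\cE$.

For large $R$ we define a basis $X(R)$ of $\n$. Let
$e\in\cE\cap\n_\alpha$. If $w(\alpha)=1$, put $X_e=Re$. If
$w(\alpha)>1$, fix an index $j=j(\alpha)$ with
$\alpha(t_j)=w(\alpha)\log d_j$. The real Jordan decomposition of
$\Ad c_j$ on $\n_\alpha$ has the form
$d_j^{w(\alpha)}O_\alpha\exp((\log d_j)Z_\alpha)$. Here $O_\alpha$
generates a relatively compact group, and $Z_\alpha$ is nilpotent and
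commutes with $O_\alpha$. Put
\[ X_e \ = \ R^{w(\alpha)}\exp((\log R)Z_\alpha)\,e. \]
With $k=\lfloor\log_{d_j}R\rfloor$ we then have
\begin{equation}\label{conj}
X_e \ = \ \Ad(c_j^k)\,Q_\alpha e ,
\end{equation}
where $Q_\alpha$ stays in a compact subset of $GL(\n_\alpha)$ as $R$
varies.

\begin{lemma}\label{J}
There is an integer $E_0\geq0$ such that
$J(X(R))\asymp R^D(\log R)^{E_0}$ for large $R$. If $N$ is abelian then
$E_0=0$.
\end{lemma}

\begin{proof}
If $I_1,\dots,I_h$ have total weight $w$, then
$\det(X_{I_1},\dots,X_{I_h})$ is $R^w$ times a polynomial in $\log R$. The
coefficients of this polynomial are linear combinations of determinants of
brackets of $\cE$ of the same total weight. So it vanishes if $w>D$. For
some choice with $w=D$ its constant term is non-zero. Let $E_0$ be the
largest degree occurring with $w=D$. If $N$ is abelian, only brackets of
length one contribute, and $\exp((\log R)Z_\alpha)$ has determinant $1$.
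\end{proof}

\subsection*{The dualizing module}
Let $Y_j$ be a set of representatives, containing $1$, for the $d_j$ left
cosets of $L_{t_j}$ in $L$. Define
\[ T_j \ = \ \sum_{x\in Y_j}xc_j \ \in \ \Z G. \]

\begin{definition}
The \emph{volume} of $m\in\Z G$ is its $\ell^1$ norm $\|m\|$, and its
\emph{boundary area} is
\[ \area(m) \ = \ \sum_{s\in S}\|sm-m\|+\sum_j\|T_jm-m\|. \]
\end{definition}

\begin{lemma}\label{tophomology}
For left $\Z G$-modules $M$ there is a natural isomorphism
\[ H_n(G;M) \ \cong \ \{\,m\in M^L \mid T_jm=m\text{ for all }j\,\}. \]
\end{lemma}

\begin{proof}
We use standard facts from \cite{brown}. Each $L_t$ is the fundamental
group of a closed nilmanifold of dimension $h$, which we orient by a fixed
orientation of $\n$. Since $H_*(N;M)=\varinjlim H_*(L_{-k\tau};M)$, this
homology vanishes above degree $h$. The Lyndon--Hochschild--Serre spectral
sequence gives
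\[ H_n(G;M) \ \cong \ H_r(\Z^r;H_h(N;M)) \ \cong \ H_h(N;M)^{\Z^r}. \]

Poincar\'e duality identifies $H_h(L_t;M)$ with $M^{L_t}$. Under this
identification the inclusion $L_{t+p}\leq L_t$ induces the transfer
$m\mapsto\sum_{x\in L_t/L_{t+p}}xm$. Conjugation by $c\in H$ preserves
orientation, and so induces $m\mapsto cm$. For $p\in P$ and $c\in H$ of
height $p$, define
\[ T_p\colon M^L\to M^L, \qquad T_p\,m \ = \ \sum_{x\in L/L_p}xcm. \]
This does not depend on $c$ or on the coset representatives. It defines an
action of the commutative monoid $P$, in which $t_j$ acts as $T_j$.

The natural map $\iota\colon M^L\to H_h(N;M)$ is $P$-equivariant. Using
conjugation to identify each $M^{L_{-k\tau}}$ with $M^L$, we see that
$H_h(N;M)$ is the direct limit of copies of $M^L$ along $T_\tau$. That is,
every class is the translate of some $\iota(m)$ by some $-k\tau$, and
$\iota(m)=0$ if and only if a power of $T_\tau$ kills $m$.

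Thus $\iota$ is injective on the $P$-fixed vectors. It sends them to
invariant classes because $P$ generates $\Z^r$. Conversely, an invariant
class has the form $\iota(m)$, and for large $k$ we have
$T_\tau^k(T_jm-m)=0$ for all $j$. Then $T_\tau^km$ is a fixed vector
representing the same class.
\end{proof}

\begin{proposition}\label{dual}
$\FV^n(x)\simeq\sup\{\,\|m\| \mid m\in\Z G,\ \area(m)\leq x\,\}$.
\end{proposition}

\begin{proof}
By (S1) there is a resolution of length $n$ by finitely generated free
right modules. Its last differential is injective, and is left
multiplication by a matrix $\partial$ on column vectors. Thus
$\FV^n(x)\simeq\sup\{\|y\| \mid \|\partial y\|\leq x\}$. Let $\beta$ be
the column with entries $s-1$ and $T_j-1$, so that
$\area(m)=\|\beta m\|$.

For a left module $M$, the kernel of $\partial$ on columns with entries in
$M$ is $H_n(G;M)$. By Lemma~\ref{tophomology} it is naturally isomorphic
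to the kernel of $\beta$ on $M$. These two functors are represented by the
left modules whose defining relations are the rows of $\partial$ and of
$\beta$ respectively. By Yoneda's lemma the two modules are isomorphic.
Lifting an isomorphism and its inverse to free modules gives matrices over
$\Z G$ with
\[ \beta U=W\partial,\qquad \partial U'=W'\beta,\qquad
1-U'U=Z\partial,\qquad 1-UU'=Z'\beta. \]
Given $y$, the element $m=Uy$ satisfies
$\|\beta m\|\lesssim\|\partial y\|$ and
$\|y\|\lesssim\|m\|+\|\partial y\|$. This proves one inequality, and the
other is symmetric.
\end{proof}

\section{The upper bound}\label{uppersec}

Fix $0\neq m\in\Z G$, and let $V=\|m\|$ and $a=\area(m)$. By
Proposition~\ref{dual}, our task is to bound $V$ in terms of $a$.

\subsection*{Slices}
For $t\in\Z^r$ let $m_t$ be the part of $m$ supported on elements of
height $-t$. Put
\[ V_t=\|m_t\|, \qquad
a_t=\sum_{s\in S}\|sm_t-m_t\|+\sum_j\|T_jm_t-m_{t-t_j}\|. \]
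Then $\sum_tV_t=V$ and $\sum_ta_t=a$. A non-zero element of $\Z G$ is not
fixed by the infinite group $L$, so $a_t\geq1$ whenever $m_t\neq0$.

We turn each slice into a function on which $N_\R$ acts. Let $\Omega$ be
the quotient of $N_\R\times G$ by the relation $(yx,g)\sim(y,xg)$ for
$x\in L$. It is a disjoint union of copies of $N_\R$, one for each coset
$Lg$. Write $[U,g]$ for the image of $U\times\{g\}$. Given an integral
$c\in H$, a bounded Borel set $U\subset N_\R$, and $u=\sum u(g)g\in\Z G$,
define
\[ \phi_c(U,u) \ = \ \sum_g u(g)\,\mathbf 1_{[cUc^{-1},\,cg]}
\ \in \ L^1(\Omega). \]
This is additive in $u$, and in $U$ over disjoint unions. For $x\in L$ and
$b\in N_\R$ the definition gives
\begin{align}
\|\phi_c(U,u)\| \ &\leq \ d(c)\vol(U)\|u\|, \label{p1}\\
\phi_c(Ux,u) \ &= \ \phi_c(U,xu), \label{p2}\\
\phi_c(U,c_ju) \ &= \ \phi_{cc_j}(c_j^{-1}Uc_j,u), \label{p3}\\
(cbc^{-1})\,\phi_c(U,u) \ &= \ \phi_c(bU,u). \label{p4}
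\end{align}
In \eqref{p2} we used that $cxc^{-1}\in L$. Now let
$f_t=\phi_1(F,m_t)$. The sets $[F,g]$ partition $\Omega$ and have measure
$1$. Hence $\|f_t\|=V_t$, and $f_t$ vanishes outside a set of measure at
most $V_t$.

\begin{lemma}\label{domains}
Fix a compact set $B\subset N_\R$. Suppose that $F'\subset B$ is Borel and
$N_\R=\bigsqcup_{x\in L}F'x$. Then for all integral $c$ and all $t$,
\[ \|\phi_c(F',m_t)-\phi_c(F,m_t)\| \ \lesssim \ d(c)\,a_t. \]
\end{lemma}

\begin{proof}
Put $F_x=F\cap F'x^{-1}$. Then $F=\bigsqcup F_x$ and $F'=\bigsqcup F_xx$,
where $x$ runs over the finite set $L\cap F^{-1}B$. By \eqref{p2} the
difference is $\sum_x\phi_c(F_x,xm_t-m_t)$. Each $x$ has bounded length in
the generators $S$, so $\|xm_t-m_t\|\lesssim a_t$. Now use \eqref{p1}.
\end{proof}

The next result is the main estimate. A translation may be very long at
the level of the slice $f_t$. If it becomes short after conjugation by
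$c_j^{-k}$, then its effect on $f_t$ is controlled by the determinant
$d_j^k$, whatever its length.

\begin{proposition}\label{displacement}
Fix a compact set $B\subset N_\R$. For $b\in B$ we have
$\|bf_t-f_t\|\lesssim a_t$. More generally, for all $j$ and all $k\geq0$,
\[ \|(c_j^kbc_j^{-k})f_t-f_t\| \ \lesssim \
\sum_{i=0}^k d_j^{\,i}\,a_{t+it_j}. \]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{p4} and Lemma~\ref{domains}, with
$F'=bF$. For the second, let $g_i=\phi_{c_j^i}(F,m_{t+it_j})$, so that
$g_0=f_t$. The same two facts give
\begin{equation}\label{topslice}
\|(c_j^kbc_j^{-k})g_k-g_k\| \ \lesssim \ d_j^k\,a_{t+kt_j}.
\end{equation}

Next we compare $g_{i-1}$ with $g_i$. Write $c=c_j^{i-1}$ and
$u=m_{t+it_j}$. By \eqref{p1},
\[ \|g_{i-1}-\phi_c(F,T_ju)\| \ \leq \ d_j^{\,i-1}a_{t+it_j}. \]
By \eqref{p2} and \eqref{p3},
\[ \phi_c(F,T_ju) \ = \ \phi_c(FY_j,c_ju) \ = \
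\phi_{c_j^i}(c_j^{-1}FY_jc_j,u). \]
The right translates of $FY_j$ by $L_{t_j}$ partition $N_\R$, so
Lemma~\ref{domains} applies to $F'=c_j^{-1}FY_jc_j$. Therefore
$\|g_{i-1}-g_i\|\lesssim d_j^{\,i}a_{t+it_j}$. Summing over $i$ bounds
$\|f_t-g_k\|$. As $N_\R$ acts isometrically on $L^1(\Omega)$, the result
follows from \eqref{topslice}.
\end{proof}

Say that a basis $X$ of $\n$ \emph{fits} the slice $t$ if $V_t>0$ and
\[ \|\exp(\theta X_e)f_t-f_t\| \ \leq \ V_t/2K
\qquad\text{for all } e\in\cE \text{ and } |\theta|\leq1, \]
where $K$ is the constant of Lemma~\ref{box}(c).

\begin{lemma}\label{fits}
If $X$ fits the slice $t$ then $J(X)\lesssim V_t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{box}(c) and the triangle inequality, every element of
$\exp\bx(X)$ moves $f_t$ by at most $V_t/2$. Apply
Lemmas~\ref{averaging} and~\ref{box}(a).
\end{proof}

\begin{lemma}\label{goodslice}
Suppose that $D<\infty$. There is a constant $\eta>0$ such that, if
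$R=\eta V/a$ is large, then $X(R)$ fits some slice.
\end{lemma}

\begin{proof}
Let $e\in\cE\cap\n_\alpha$ and $|\theta|\leq1$. If $w(\alpha)=1$, then
$\exp(\theta X_e)$ is a product of at most $R+1$ elements of
$\exp([-1,1]e)$. So it moves $f_t$ by $\lesssim Ra_t$. If $w(\alpha)>1$,
then by \eqref{conj} it has the form $c_j^kbc_j^{-k}$, with $d_j^k\leq R$
and $b$ in a fixed compact set. So Proposition~\ref{displacement} applies.
In either case the sum over $t$ of these bounds is $\lesssim Ra$, because
$d_j\geq2$. Hence
\[ \sum_t\ \max_{e,\theta}\|\exp(\theta X_e)f_t-f_t\| \ \lesssim \ Ra
\ = \ \eta V. \]
Choose $\eta$ so that the left side is at most $V/2K=\sum_tV_t/2K$. Then
the required inequality holds for some $t$ with $V_t>0$.
\end{proof}

\subsection*{The bound}
Suppose first that $1<D<\infty$, and let $R=\eta V/a$. If $R$ is below a
fixed threshold then $V\lesssim a$. Otherwise
Lemmas~\ref{goodslice}, \ref{fits} and~\ref{J} give
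\begin{equation}\label{upper}
V \ \gtrsim \ R^D(\log R)^{E_0}.
\end{equation}
In particular $V\gtrsim(V/a)^D$, so that $V\lesssim a^{D/(D-1)}$.

Next suppose that $D=\infty$. Then $d_j=1$ for some $j$, so $T_j=c_j$ and
$c_j$ normalizes $L$. The eigenvalues of $c_j$ are not all roots of unity,
since $t_j\neq0$ and the $\lambda_i$ have torsion-free images. Hence the
polycyclic group $\Gamma=\langle S,c_j\rangle$ is not virtually nilpotent,
and so has exponential growth \cite{wolf}. Every element of length at most
$V/2a$ in $\Gamma$ moves $m$ by at most $V/2$. By Lemma~\ref{averaging},
with $\Omega=G$, there are at most $2V$ such elements. Thus
$V/a\lesssim\log 2V$, and so $V\lesssim a\log 2a$.

Finally suppose that $D=1$. Since $D\geq h$, we have $h=1$ and
$r=n-1\geq1$. Let $\Delta=\max_jd_j\geq2$. The definition of the $a_t$
gives $V_t\leq\Delta V_{t+t_j}+a$ for all $t$ and $j$. At most $a$ slices
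are non-zero. On the other hand, at least $k^r/r!$ elements of $P$ are
sums of at most $k$ of the $t_j$. So there is $k\lesssim a^{1/r}$ such
that, for every $t$, one of these sums $p$ has $V_{t+p}=0$. Then
$V_t\leq a\Delta^k$, and $V\leq a^2\Delta^k\leq\exp(Ca^{1/r})$ for a
constant $C$.

This proves the upper bounds in Theorem~\ref{main1}.

\section{The lower bound}\label{lowersec}

We now construct elements $m$ of large volume and small boundary area. It
is convenient to write $m=\sum_gf(g)g^{-1}$ for a finitely supported
function $f\colon G\to\Z$. Then $\|m\|=\sum_g|f(g)|$, and $\area(m)$ is
the sum of the absolute errors in the equations
\begin{equation}\label{relations}
f(g)=f(gs), \qquad f(g)=\sum_{x\in Y_j}f(gxc_j),
\end{equation}
taken over all $g\in G$, $s\in S$ and $j$. We first find an exact solution
supported over a cone of heights, and then cut it off.

\subsection*{Folded solutions}

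\begin{proposition}\label{fold}
There are a bounded solution $\psi\colon G\to\Z$ of \eqref{relations} and
a translate $P'=P-k_0\tau$, $k_0\geq0$, with the following properties. For
$c\in H$ of height $t$, the set $\{y\in N\mid\psi(yc)\neq0\}$ is a union
of boundedly many left cosets of $L_t$. It is non-empty if $t\in P$. It is
empty unless $t$ and all $t-t_j$ lie in $P'$.
\end{proposition}

\begin{proof}
Let $\widehat N=\exp(\n_\Q\otimes\mathbb A_f)$, where $\mathbb A_f$ is the
ring of finite adeles. This is a torsion-free nilpotent group containing
$N_\Q$, and $H$ acts on it. The closure $\widehat L_t$ of $L_t$ is a
compact open subgroup, and $\widehat L_t\cap N_\Q=L_t$ by the congruence
subgroup property for unipotent groups. Hence the map
$L_t/L_{t+p}\to\widehat L_t/\widehat L_{t+p}$ is a bijection for
$p\in P$.

For each prime $\ell$, split $\n_\Q\otimes\Q_\ell$ under $H$ according to
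the $\ell$-adic absolute values of the eigenvalues. A finitely generated
unipotent group over an $\ell$-adic field is bounded. So on each summand,
$\Ad c$ multiplies norms by $\rho^{\chi(\pi(c))}$ up to a bounded factor,
for some $0<\rho<1$ and some $\chi\in\cX\cup\{0\}$. Every $\chi\in\cX$
arises in this way. Fix $c_\tau\in H$ of height $\tau$. The sum $\n^+$,
over all $\ell$, of the finitely many summands with $\chi\neq0$ is the set
of vectors of $\bigoplus_\ell\n_\Q\otimes\Q_\ell$ contracted by
$\Ad c_\tau$. It is therefore a Lie subalgebra.

For each $\chi\in\cX$ choose a non-zero vector in a corresponding summand,
and let $x_\chi$ be its exponential. These elements generate a subgroup
$\Gamma$ of $\exp\n^+$. As $\Gamma$ is finitely generated, torsion-free
and nilpotent, $\Z\Gamma$ is a Noetherian domain, and so satisfies the Ore
condition. Thus any finitely many non-zero left ideals have non-zero
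intersection, and we can choose
\[ 0 \ \neq \ \nu \ \in \ \bigcap_{\chi\in\cX}\Z\Gamma\,(1-x_\chi). \]
(If $\cX$ is empty, take $\nu=1$.) Conjugation by $c_\tau^{-k}$ moves any
non-trivial element of $\exp\n^+$ out of the compact group $\widehat L$
when $k$ is large. After conjugating $\nu$ and the $x_\chi$, we may
therefore assume that the points of the support of $\nu$ lie in distinct
left cosets of $\widehat L$. Since $\widehat L$ is open, there is a
constant $C$ such that
\begin{equation}\label{absorb}
\chi(t)<-C \quad\Longrightarrow\quad x_\chi\in\widehat L_t .
\end{equation}

Regard $\nu$ as a signed measure on $\widehat N$. For $y\in N$ and
$c\in H$ of height $t$, put
\[ \psi(yc) \ = \ \nu(y\widehat L_t). \]
This is well defined because $N\cap H\leq L_t$, and $|\psi|\leq\|\nu\|$.
We have $ycs=(y\cdot csc^{-1})c$ with $csc^{-1}\in L_t$, which gives the
first equation in \eqref{relations}. Similarly
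$ycxc_j=(y\cdot cxc^{-1})cc_j$, and the elements $cxc^{-1}$ with
$x\in Y_j$ represent the left cosets of $\widehat L_{t+t_j}$ in
$\widehat L_t$. This gives the second equation.

At most $\|\nu\|$ cosets of $\widehat L_t$ have non-zero mass, and each
meets $N$ in at most one coset of $L_t$. If $t\in P$ then
$\widehat L_t\leq\widehat L$, so the coset of each point of the support
has non-zero mass. This coset meets $N$, because by \eqref{absorb} the
group $\Gamma$ lies in the closure of $L_{-k\tau}$ for large $k$.

Lastly, suppose that $\chi(t)<-C$ for some $\chi$, and write
$\nu=\nu'-\nu'x_\chi$. By \eqref{absorb} the two terms give the same mass
to every left coset of $\widehat L_t$, so $\psi$ vanishes at height $t$.
By Lemma~\ref{tau}, any sufficiently large $k_0$ will now do.
\end{proof}

\subsection*{Extremal regions}
Choose $\sigma(t)\in H$ of height $t$ and of word length $\lesssim|t|$ in
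$H$. Every element of $G$ is uniquely $y\sigma(t)$ with $y\in N$. Let
\[ z_{t,j} \ = \ \sigma(t)c_j\sigma(t+t_j)^{-1} \ \in \ N\cap H. \]
Unipotent representations grow polynomially, and subgroups of $H$ are at
most polynomially distorted. Hence there is a constant $q_0$ such that
\begin{equation}\label{poly}
\|\Ad(\sigma(t))e\|\lesssim(1+|t|)^{q_0}\exp\alpha(t), \qquad
\|\log z_{t,j}\|\lesssim(1+|t|)^{q_0}
\end{equation}
for $e\in\cE\cap\n_\alpha$.

We cut $\psi$ off outside a box. In the next statement, $\epsilon(t)$
bounds the size of a unit step at height $t$ relative to this box.

\begin{proposition}\label{cutoff}
Let $X$ be a basis of $\n$, let $\kappa\geq1$, and let
$\epsilon\colon P'\to(0,\infty)$ be a function for which
$\Pi=\{t\in P'\mid\epsilon(t)\leq1\}$ is finite. Suppose that, for all $j$
and all $e\in\cE$,
\begin{itemize}
\item[(i)] $\kappa^{-1}\leq\epsilon(t+t_j)/\epsilon(t)\leq\kappa$ for
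$t\in P'$, and
\item[(ii)] $|\Ad(\sigma(t))e|_X\leq\kappa\epsilon(t)$ and
$|z_{t,j}|_X\leq\kappa\epsilon(t)$ for $t\in\Pi$.
\end{itemize}
Then there is $m\in\Z G$ with
\[ \|m\| \ \gtrsim \ J(X)\sum_{t\in P,\ \epsilon(t)\leq\epsilon_0}
\frac1{d(t)}, \qquad\quad
\area(m) \ \lesssim \ J(X)\sum_{t\in\Pi}\frac{\epsilon(t)}{d(t)}. \]
Here $\epsilon_0>0$ and the implied constants depend on $\kappa$, but not
otherwise on $X$ or $\epsilon$.
\end{proposition}

\begin{proof}
Let $\epsilon_0\leq1/\kappa$ be a small constant, and let
\[ \mathcal R \ = \ \{\,y\sigma(t) \mid |y|_X\leq1,\ t\in P',\
\epsilon(t)\leq\epsilon_0\,\}. \]
Let $f$ agree with $\psi$ on $\mathcal R$ and vanish elsewhere. Then $f$
has finite support.

First we count points. Fix $t\in P'$ with $\epsilon(t)\leq\epsilon_0$, and
a left coset of $L_t$ in $N$. As $y$ runs over this coset, the tiles
$y\,\sigma(t)F^{-1}\sigma(t)^{-1}$ partition $N_\R$, and each has measure
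$d(t)$. By (ii), the elements of $\sigma(t)F^{-1}\sigma(t)^{-1}$ have norm
$\lesssim\epsilon(t)$. So by Lemma~\ref{box}(b), the norms of $y$ and of a
point of its tile differ by $\lesssim\epsilon(t)$, provided that one of
them is at most $2$. The set of elements of norm at most $\theta$ has
measure $\theta^h\vol(\bx(X))$. For $\epsilon_0$ small it follows that,
within the coset,
\begin{align}
\#\{\,y \mid |y|_X\leq1\,\} \ &\asymp \ J(X)/d(t), \label{count1}\\
\#\{\,y \mid 1-C\epsilon(t)\leq|y|_X\leq1\,\} \ &\lesssim \
J(X)\,\epsilon(t)/d(t) \label{count2}
\end{align}
for any fixed $C$. The bound on $\|m\|$ follows from \eqref{count1} and
Proposition~\ref{fold}.

Now we estimate the area. Each equation in \eqref{relations} involves
boundedly many points of $G$, each point is involved in boundedly many
equations, and each error is bounded. An equation holds for $f$ if it
involves no point of the support of $f$. It also holds if all its points
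lie in $\mathcal R$, since $\psi$ is a solution. So it suffices to count
the points $y\sigma(t)$ of the support which share an equation with a
point $y'\sigma(t')\notin\mathcal R$.

Let $g=y_0\sigma(t_0)$ be the base point of such an equation. Its other
points have the form
\[ y_0\cdot\sigma(t_0)s\sigma(t_0)^{-1}\cdot\sigma(t_0) \qquad\text{or}
\qquad y_0\cdot\sigma(t_0)x\sigma(t_0)^{-1}z_{t_0,j}\cdot\sigma(t_0+t_j).
\]
By Proposition~\ref{fold}, $t_0$ and $t'$ lie in $P'$. By (i), both
$\epsilon(t_0)$ and $\epsilon(t')$ are at most $\kappa\epsilon(t)\leq1$.
By (ii), $y^{-1}y'$ is then a product of at most four elements of norm
$\lesssim\epsilon(t)$, and so $|y'|_X\leq|y|_X+C\epsilon(t)$. As
$y'\sigma(t')\notin\mathcal R$, either $|y|_X\geq1-C\epsilon(t)$ or
$\epsilon(t)\geq\epsilon_0/\kappa$. Using \eqref{count2} in the first case
and \eqref{count1} in the second, we find
$\lesssim J(X)\epsilon(t)/d(t)$ such points at height $t$.
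\end{proof}

\subsection*{The bound}
We apply Proposition~\ref{cutoff} with a large real parameter $R$, and
with $\kappa$ independent of $R$. The subgroup $P\cap-P$ is the common
kernel of $\cX$, so we can write $\Z^r=\Z^u\times\Z^{r-u}$ with
$\Z^u=P\cap-P$. For $t=(t',t'')$ we use the $\ell^1$ norm
$|t|=|t'|+|t''|$. By \eqref{logd} there is $\gamma>0$ such that
\begin{equation}\label{dgrows}
d(t) \ \gtrsim \ \exp(\gamma|t''|) \qquad\text{for } t\in P'.
\end{equation}

Suppose first that $1<D<\infty$, so that $u=0$. Take $X=X(R)$ and
\[ \epsilon(t) \ = \ (\log R)^{q_0+h}\,d(t)/R. \]
For $t\in\Pi$ we have $1\lesssim d(t)\leq R$, and $|t|\lesssim\log R$ by
\eqref{dgrows}. On $P'$ we have
$\exp\alpha(t)\lesssim d(t)^{w(\alpha)}$. The definition of $X(R)$ gives
$|\xi|_X\lesssim(\log R)^hR^{-w(\alpha)}\|\xi\|$ for $\xi\in\n_\alpha$.
Since $w(\alpha)\geq1$, these facts and \eqref{poly} imply (ii), and (i)
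is clear. Using the term $t=0$ for the volume, we obtain $m$ with
\[ \|m\| \ \gtrsim \ R^D, \qquad
\area(m) \ \lesssim \ R^{D-1}(\log R)^{E_0+q_0+h+r}. \]
As $R$ is an arbitrary large real number, this gives the lower bound in
Theorem~\ref{main1}(b).

Next suppose that $D=\infty$, so that $u\geq1$. Take $X_e=Re$ for all $e$.
Then $J(X)\asymp R^{D_0}$ for an integer $D_0\geq1$, and
$|\xi|_X\lesssim\|\xi\|/R$. Take $\epsilon(t)=\exp(C|t|)/R$, with $C$
large enough that \eqref{poly} implies (ii). For each fixed $t''$, the sum
of $\epsilon(t',t'')$ over those $t'$ with $\epsilon(t',t'')\leq1$ is
$\lesssim(\log R)^{u-1}$. By \eqref{dgrows}, and because $d=1$ on $\Z^u$,
we obtain
\[ \|m\| \ \gtrsim \ R^{D_0}(\log R)^u, \qquad
\area(m) \ \lesssim \ R^{D_0}(\log R)^{u-1}. \]
Hence $\FV^n(x)\succeq x\log x$.

Finally suppose that $D=1$. Then $\n=\R e$, and $\sigma(t)$ acts on it by
the scalar $d(t)$, which differs from $1$ for $t\neq0$. As $H$ is
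nilpotent and $r\geq1$, this forces $N\cap H=1$, so $z_{t,j}=1$. Take
$X_e=Re$ and $\epsilon(t)=d(t)/R$. We obtain $\|m\|\gtrsim R$ and
$\area(m)\lesssim\#\Pi\lesssim(\log R)^r$. Hence
$\FV^n(x)\succeq\exp(x^{1/r})$.

This completes the proof of Theorem~\ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{cyclicsec}

Assume that $1<D<\infty$ and $r\leq1$. For a suitable $E$ we prove two
statements:
\begin{itemize}
\item[(A)] if $m$ has volume $V$ and boundary area $a$, and $R=\eta V/a$
is large, then $V\gtrsim R^D(\log R)^E$;
\item[(B)] for every large $R$ there is $m$ with
$\|m\|\gtrsim R^D(\log R)^E$ and $\area(m)\lesssim R^{D-1}(\log R)^E$.
\end{itemize}
Statement (A) gives $a\gtrsim R^{D-1}(\log R)^E$, and hence
$V\asymp aR\lesssim(a^D/(\log a)^E)^{1/(D-1)}$. Statement (B) gives the
matching lower bound.

If $r=0$, take $E=0$. Then (A) is \eqref{upper}, and (B) follows from
Proposition~\ref{cutoff} with $X=X(R)$ and $\epsilon(0)=1/R$. So let
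$r=1$. We may take $P=\Z_{\geq0}$, with the single generator $t_1=1$, and
$H=\langle c\rangle$ with $c=c_1$. Write $d=d(c)\geq2$, and take
$\sigma(t)=c^t$, so that $z_{t,1}=1$.

Call $G$ \emph{resonant} if some eigenvalue of $c$ has modulus $d$. With
$E_0$ as in Lemma~\ref{J}, define $E=E_0+1$ if $G$ is resonant and
$E=E_0$ otherwise.

\begin{lemma}\label{resonant}
If $G$ is resonant, then exactly one eigenvalue of $c$, counted with
multiplicity, has modulus $d$. It equals $\pm d$ and has an eigenvector
$e_0\in\cE$. Let $X(R,\Lambda)$ be obtained from $X(R)$ by multiplying
$X_{e_0}$ by $\Lambda>0$. Then $J(X(R,\Lambda))=\Lambda J(X(R))$.
\end{lemma}

\begin{proof}
Suppose that $i$ eigenvalues have modulus $d$. They are closed under
complex conjugation, so their product is $\pm d^{\,i}$. The product of the
others is an algebraic integer equal to $\pm d^{1-i}$. Hence $i=1$, and
the other eigenvalues are units.

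Let $\n'$ be the sum of the other spaces $\n_\alpha$. A product of units
is a unit, so $\n'$ is a subalgebra. The product of $d$ with a unit is not
a unit, so $[\n',e_0]\subset\R e_0$, and then $[\n',e_0]=0$ by nilpotency.
Thus any basis of $\n$ made of brackets consists of the letter $e_0$ and
of $h-1$ brackets not involving $e_0$. The last claim follows.
\end{proof}

We prove (A). In the non-resonant case it is \eqref{upper}, so suppose
that $G$ is resonant. Let $t$ be a slice fitted by $X(R)$, as in
Lemma~\ref{goodslice}. The numbers $a^*_k=\sum_{i=0}^kd^{\,i-k}a_{t+i}$,
for $k\geq0$, have sum at most $2a$. So there is $k$ with $d^k\leq R$ and
$a_k^*\lesssim a/\log R$.

For $\Lambda\geq1$ and $|\theta|\leq1$, the element
$\exp(\theta\Lambda Re_0)$ is a product of at most $2\Lambda R/d^k$
elements $c^kbc^{-k}$ with $b\in\exp([-1,1]e_0)$. By
Proposition~\ref{displacement},
\[ \|\exp(\theta\Lambda Re_0)f_t-f_t\| \ \lesssim \ \Lambda R\,a^*_k
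\ \lesssim \ \Lambda V/\log R. \]
Hence, for a small constant $\eta'$, the basis $X(R,\Lambda)$ fits the
slice $t$ when $\Lambda=\max\{1,\ \eta'V_t(\log R)/V\}$. By
Lemmas~\ref{fits} and~\ref{resonant},
\[ V_t \ \gtrsim \ \Lambda J(X(R)) \ \gtrsim \
\frac{V_t\log R}{V}\,R^D(\log R)^{E_0}. \]
Cancelling $V_t$ gives (A).

We prove (B). Let $X$ be $X(R,\log R)$ in the resonant case and $X(R)$
otherwise, so that $J(X)\asymp R^D(\log R)^E$. Let
$k=\lfloor\log_dR\rfloor$ and $e\in\cE\cap\n_\alpha$. For $t\in P'$ with
$t\leq k+1$, and a sufficiently small constant $\gamma>0$, we have
\[ |\Ad(c^t)e|_X \ \lesssim \
\begin{cases}
d^{(1+\gamma)(t-k)} & \text{if } \alpha(c)>\log d,\\
d^{\,t}/(R\log R) & \text{if } \alpha(c)=\log d,\\
d^{(1-\gamma)t}/R & \text{if } \alpha(c)<\log d.
\end{cases} \]
Indeed, in the first case \eqref{conj} bounds the left side by a constant
times $\|\Ad(c^{t-k})e\|$, and the eigenvalues of $c$ on $\n_\alpha$ have
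modulus greater than $d^{1+\gamma}$. The other two cases follow from
$X_e=(R\log R)e$ and $X_e=Re$ respectively, since $P'$ is bounded below.
Now take
\[ \epsilon(t) \ = \ \frac{d^{\,t}}{R}\Bigl(d^{\gamma(t-k)}
+\frac1{\log R}+d^{-\gamma t}\Bigr). \]
Every $t\in\Pi$ satisfies $t\leq k+1$, so the hypotheses of
Proposition~\ref{cutoff} hold. Moreover $\epsilon(0)\leq3/R$ and
$\sum_{t\in\Pi}\epsilon(t)/d^{\,t}\lesssim1/R$. This gives (B).

It remains to consider the ascending HNN extension of $\Z^h$ by $A$.
Passing to a subgroup of finite index as in Section~\ref{groupsec}
replaces $A$ by a power, which does not change the numbers
$\log_d|\lambda_i|$. Here $N=\bigcup_kA^{-k}\Z^h$ is abelian, so $D$ is as
stated and $E_0=0$. The first paragraph of the proof of
Lemma~\ref{resonant} applies to $A$ itself, and shows that resonance
occurs exactly when $d$ or $-d$ is an eigenvalue of $A$. \qed

\section{The range of exponents}

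We finish by proving the corollary and evaluating $D$ in some examples.

\begin{proof}[Proof of Corollary \ref{gap}]
If $h=1$ then $\lambda_1=d$ is injective on $\Z^r$, and $D=1$. If $h\geq2$
then $D\geq h\geq2$. So the first statement follows from
Theorem~\ref{main1}.

For the second, let $A$ be a $2\times2$ integer matrix with determinant
$d\geq2$ and eigenvalues $\lambda>1>\mu$. Choose distinct primes
$p_1,\dots,p_{n-3}$ not dividing $d$. Let $H\cong\Z^{n-2}$ be generated by
$A$ and the scalars $p_i$, and let $N$ be the $H$-submodule of $\Q^2$
generated by $\Z^2$. The group $N\rtimes H$ is an iterated ascending HNN
extension of $\Z^2$, so it has type $\FP_\infty$, and its Hirsch length is
$n$. Considering determinants, we see that the integral elements are the
products of non-negative powers of $A$ and the $p_i$. Hence the two
weights are $\log_d\lambda$ and $1$, and $D/(D-1)=2+\log_\lambda\mu$. By
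\cite[Proposition 7.3]{bf}, these numbers are dense in $(1,2)$ as $A$
varies.
\end{proof}

\begin{example}
In Hirsch length three the classification is exact. If $h=3$ then $G$ is
nilpotent, and $\FV^3(x)$ is $x^{3/2}$ or $x^{4/3}$. If $h=1$ it is
$\exp\sqrt x$. If $h=2$, let an integral generator of $G/N$ have
eigenvalues of moduli $\lambda\geq\mu$. Then
\[ \FV^3(x) \ \simeq \
\begin{cases}
x\log x & \text{if } \lambda\mu=1,\\
x^{2+\log_\lambda\mu} & \text{if } \lambda\mu>1 \text{ and } \mu<1,\\
x^2/\log x & \text{if } \mu=1,\\
x^2 & \text{if } \mu>1.
\end{cases} \]
\end{example}

\begin{example}
It follows from the definition that $D$ is additive under direct products.
Thus a product of $k\geq2$ groups $BS(1,p_i)$ with $p_i\geq2$ has
dimension $2k$ and top-dimensional exponent $k/(k-1)$.

For the upper triangular subgroup of $SL_k(\Z[1/p])$, with $p$ prime, the
eigenvalues of an integral element are rational integers, and so divide
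its determinant. Every $w(\alpha)$ is therefore $1$, and
$D=\sum_{i=1}^{k-1}i(k-i)=\binom{k+1}{3}$.
\end{example}

\begin{example}
Different directions may be governed by different integral elements. Let
$\omega=3+2\sqrt2$, and let $\Z^2$ act on $N=\Z[\sqrt2,\frac16]$ through
multiplication by $2\omega$ and $3\omega^{-1}$. These two elements
generate $P$, and have determinants $4$ and $9$. The first determines the
weight of one real embedding of $N$, and the second that of the other. The
four-dimensional group $N\rtimes\Z^2$ has
\[ D \ = \ \log_4(2\omega)+\log_9(3\omega). \]
\end{example}

\end{document}
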